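\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Even cycles versus very large stars]{The Ramsey number of\\ an even cycle versus a very large star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine $R(C_{2\ell},K_{1,n})$ for all large $\ell$ and all $n\le (c\ell)^{\ell/2}$, where $c>0$ is an absolute constant. The formula proved by Allen, \L uczak, Polcyn, and Zhang for $n=O(\ell^{10/9})$ holds in this whole range, except for about $3\ell/2$ values of $n$, all of order $\ell^2$, at which it is too small by one.
\end{abstract}

\maketitle

\section{Introduction}

The Tur\'an number $\ex(N,C_{2\ell})$ is the largest number of edges in a $C_{2\ell}$-free graph on $N$ vertices. Bondy and Simonovits~\cite{BS} proved that it is $O(\ell N^{1+1/\ell})$. Their estimate was sharpened by Verstra\"ete~\cite{V} and Pikhurko~\cite{P} and, for $N$ much larger than $\ell^\ell$, by Bukh and Jiang~\cite{BJ} and He~\cite{H}. We study the minimum degree version of this problem. It amounts to finding the Ramsey number $R(C_{2\ell},K_{1,n})$, since $R(C_{2\ell},K_{1,n})>N$ if and only if some $C_{2\ell}$-free graph on $N$ vertices has minimum degree at least $N-n$.

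For $n<2\ell$ this number is known from the work of Dirac~\cite{D}, Bondy~\cite{B}, and Zhang, Broersma, and Chen~\cite{ZBC}. For $n\ge 2\ell$ define $t\ge2$ by
\begin{equation}\label{eq:t}
(t-1)(2\ell-1)\le n-1<t(2\ell-1),
\end{equation}
and put
\[
f_t(\ell,n)=\max\{t(2\ell-1),\ n+\lfloor (n-1)/t\rfloor\}.
\]
Allen, \L uczak, Polcyn, and Zhang~\cite{ALPZ} showed that
\begin{equation}\label{eq:ALPZ}
R(C_{2\ell},K_{1,n})=f_t(\ell,n)+1
\end{equation}
whenever $\ell\ge(19.1t)^9$, that is, for $n=O(\ell^{10/9})$. They suspected that \eqref{eq:ALPZ} holds for all $n$ polynomial in $\ell$, raised the possibility that it holds for exponential $n$, and noted that it fails for $n\ge\ell^{2\ell}$. Their theorem has since been extended to books under assumptions of the same kind~\cite{HLLNP,LS}, and asymptotically to wheels~\cite{DW}. As far as we know, no exact formula has been proved for substantially larger $n$.

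It turns out that \eqref{eq:ALPZ} is false for some $n$ of order $\ell^2$, and yet, apart from these few values, it remains true far beyond the exponential range. Let
\[
\cE_\ell=\{k(2\ell-2): \ell\le k\le 2\ell-3\}\cup\{k(2\ell-2)-1:\lfloor 3\ell/2\rfloor\le k\le 2\ell-4\}.
\]

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $\ell_0$ such that for every $\ell\ge\ell_0$ and $2\ell\le n\le (c\ell)^{\ell/2}$, with $t$ given by \eqref{eq:t}, we have
\[
R(C_{2\ell},K_{1,n})=\begin{cases} f_t(\ell,n)+2&\text{if } n\in\cE_\ell,\\ f_t(\ell,n)+1&\text{otherwise.}\end{cases}
\]
\end{theorem}

We always have $f_t(\ell,n)\le n+2\ell-2$, with equality for $t\ge 2\ell-2$. Thus for $n\ge4\ell^2$ Theorem~\ref{thm:main} reduces to the following statement, whose degree condition is sharp because of $K_{2\ell-1}$.

\begin{theorem}\label{thm:deg}
There are constants $c>0$ and $\ell_0$ such that for $\ell\ge\ell_0$ every graph with minimum degree at least $2\ell-1$ and at most $2(c\ell)^{\ell/2}$ vertices contains $C_{2\ell}$.
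\end{theorem}

Let us comment on the range of $n$. Denote by $\nu$ the least order of a $(2\ell-1)$-regular graph of girth larger than $\ell$. In Section~\ref{sec:lower} we show that the conclusion of Theorem~\ref{thm:main} fails for $n=(2\ell-1)(\nu-1)$. The Moore bound and a construction of Lazebnik, Ustimenko, and Woldar~\cite{LUW} give
\[
\ell^{(1/2+o(1))\ell}\le \nu\le \ell^{(3/4+o(1))\ell}.
\]
Hence the formula breaks down at $n=\ell^{\Theta(\ell)}$. We do not determine the constant in this exponent, but extending Theorem~\ref{thm:main} to $n\le\ell^{\alpha\ell}$ for any $\alpha>1/2$ would improve the exponent in the Moore bound.

A threshold of the same order was found for cycles versus cliques by Keevash, Long, and Skokan~\cite{KLS}. Like them, we combine breadth-first search with an analysis of almost complete subgraphs. The idea of measuring the growth of a breadth-first search tree over two steps at a time is due to Bukh and Jiang~\cite{BJ}. Their argument needs degrees of order $\ell^{\Omega(\ell)}$, and we replace it by a depth-first search which works for degrees close to $2\ell$. Our use of the closure and of the incidence graph of dense pieces follows~\cite{ALPZ}.

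\section{Lower bounds for $R(C_{2\ell},K_{1,n})$}\label{sec:lower}

The inequality $R(C_{2\ell},K_{1,n})>f_t(\ell,n)$ was proved in~\cite{ALPZ} with no restriction on $t$, by means of two graphs. The first consists of $t$ disjoint copies of $K_{2\ell-1}$. The second consists of $t+1$ copies of $K_m$, where $m=\lfloor(n-1)/t\rfloor+1\le2\ell-1$, which are disjoint except that $tm-n+2$ of them share one vertex. It has $n+m-1$ vertices and minimum degree $m-1$.

Now let $\ell$ be large and $n=k(2\ell-2)-h\in\cE_\ell$, where $h\in\{0,1\}$. Since $k\le 2\ell-3-h$, we have $t=k$ and $f_t(\ell,n)=n+2\ell-3$. If $h=0$, let $J$ be the cycle on $t+1$ vertices. If $h=1$, let $J$ consist of two vertices joined by three paths, among which $t-1$ inner vertices are distributed as equally as possible. The girth of $J$ is $t+1$ in the first case and $t+1-\lceil (t-1)/3\rceil$ in the second, so it is at least $\ell+1$.

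Take a copy of $K_{2\ell-1}$ for each vertex of $J$. For each edge of $J$ glue the two corresponding copies at one vertex, using new vertices each time. Finally, delete all edges between glued vertices. The resulting graph has minimum degree $2\ell-2$ and
\[
(t+1)(2\ell-1)-(t+1+h)=n+2\ell-2
\]
vertices. A cycle which does not lie in one copy visits at least $\ell+1$ glued vertices. These are independent, so its length is at least $2\ell+2$. Therefore
\[
R(C_{2\ell},K_{1,n})\ge n+2\ell-1=f_t(\ell,n)+2\qquad\text{for } n\in\cE_\ell .
\]

To see where the formula breaks down, take a $(2\ell-1)$-regular graph of girth larger than $\ell$ on $\nu$ vertices. Replace each vertex by a copy of $K_{2\ell-1}$ so that the old edges become a perfect matching. The new graph is $(2\ell-1)$-regular. It is $C_{2\ell}$-free, as a cycle which leaves a copy uses at least $\ell+1$ edges of the matching. Thus $R(C_{2\ell},K_{1,n})\ge n+2\ell$ for $n=(2\ell-1)(\nu-1)$.

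\section{Dense subgraphs of $C_{2\ell}$-free graphs}

From now on $\ell$ is sufficiently large and $G$ is a $C_{2\ell}$-free graph. The constants hidden in $O(\cdot)$ are absolute. We write $\Gamma(v)$ and $\Gamma[v]$ for the open and the closed neighbourhood of $v$, and $\Gamma^2[A]$ for the set of vertices within distance two of $A$. A path may have length zero, and disjoint means vertex-disjoint.

We begin with three known results. The first is due to Bondy and Chv\'atal~\cite{BC} and the second to Williamson~\cite{W}. The third is a special case of \cite[Lemma~6]{ALPZ}.

\begin{lemma}\label{l:BC}
If the degrees of two non-adjacent vertices $u,v$ of a graph $H$ add up to at least $|V(H)|$, then $H$ is hamiltonian if and only if $H+uv$ is. \qed
\end{lemma}

\begin{lemma}\label{l:W}
In a graph with $m$ vertices and minimum degree at least $m/2+1$, any two vertices are joined by paths of all lengths from $2$ to $m-1$. \qed
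\end{lemma}

\begin{lemma}\label{l:small}
A $2$-connected $C_{2\ell}$-free graph with at most $4\ell$ vertices and minimum degree at least $1.01\ell$ has at most $2\ell-1$ vertices. \qed
\end{lemma}

A \emph{core} of $G$ is a maximal set $K$ such that
\[
1.99\ell\le|K|\le2\ell-1\quad\text{and}\quad\delta(G[K])\ge1.01\ell .
\]
By maximality and Dirac's theorem, a vertex outside a core has fewer than $1.01\ell$ neighbours in it. A vertex is \emph{central} if it has at least $1.99\ell$ neighbours in some core, to which it then belongs.

\begin{lemma}\label{l:two}
Two distinct cores share at most one vertex, and they are not joined by two disjoint paths of total length at most $2\ell-4$.
\end{lemma}

\begin{proof}
If cores $K\ne K'$ share two vertices, then $|K\cup K'|\le2\ell-1$ by Lemma~\ref{l:small}, contrary to maximality. Given two paths as in the statement, shorten them so that each has exactly one vertex in $K$ and one in $K'$. If the cores share a vertex which is not one of these paths, delete it from $K'$. By Lemma~\ref{l:W} the ends of the paths can be joined in each core by a path of any length from $2$ to $1.9\ell$, which yields $C_{2\ell}$.
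\end{proof}

To \emph{extend} a set $V$ with $|V|<2\ell$ means to add to it a vertex with more than $2\ell-|V|$ neighbours in $V$. A set is \emph{solid} if it is obtained by zero or more extensions from a set $V_0$ with $1.9\ell\le|V_0|<2\ell$ and $\delta(G[V_0])\ge\ell+1$.

\begin{lemma}\label{l:solid}
Let $V$ be solid.
\begin{itemize}
\item[(i)] We have $|V|\le2\ell-1$, and there is no set $Y\supseteq V$ of size $2\ell$ such that $G[Y]$ becomes hamiltonian when $V$ is turned into a clique.
\item[(ii)] Any two vertices of $V$ are joined in $G[V]$ by paths of all lengths from $\ell/5$ to $|V|-1$. If some vertex of $V$ is adjacent to all the others, then the same holds for all lengths from $2$ to $|V|-1$.
\end{itemize}
\end{lemma}

\begin{proof}
In any graph on $2\ell$ vertices which contains $G[V]$, Lemma~\ref{l:BC} lets us turn $V$ into a clique without affecting hamiltonicity. We first add the missing edges in $V_0$, and then those at the further vertices, in the order of extension. This proves (i). Applying the same observation to $G[V]$ with an artificial $u$--$u'$ path through $2\ell-|V|$ new vertices, we see that any $u,u'\in V$ are joined by a Hamilton path of $G[V]$.

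Each added vertex has at least two earlier neighbours. So, by Lemma~\ref{l:W} and induction, after $i\le\ell/10$ extensions all lengths from $i+2$ to $|V|-1$ occur. Finally, let $v$ be adjacent to all other vertices. On a Hamilton $u$--$u'$ path one end, say $u'$, is at distance at least $0.9\ell$ from $v$. Follow this path from $u'$ for a suitable number of steps, jump to $v$, and then, unless $v=u$, to $u$. This gives the short lengths.
\end{proof}

The next lemma shows that the edges leaving a core lead to almost disjoint parts of the graph.

\begin{lemma}\label{l:ears}
Let $V$ be obtained from a core $K$ by zero or more extensions, and let $q=2\ell-1-|V|$. There are sets $K^0\subseteq K$ and $U\subseteq V(G)\setminus V$, with $|K\setminus K^0|\le2q$ and $|U|\le q$, such that the following holds. For $p\in K^0$ let $D(p)$ be the set of vertices reached from $p$ by a path of length one or two which meets $V\cup U$ only in $p$. Then the sets $D(p)$ are pairwise disjoint, and every vertex of $\Gamma(p)\cap D(p)$ has all but at most $0.03\ell$ of its neighbours in $D(p)$.
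\end{lemma}

\begin{proof}
An \emph{ear} is a path with both ends in $K$ and with one, two, or three inner vertices, all outside $V$. Take a maximal family of disjoint ears. Let $U$ be the set of their inner vertices, and let $K^0$ be $K$ without their ends.

Suppose that $|U|>q$. Then some subfamily has between $q+1$ and $q+3$ inner vertices. Remove at most two vertices from $V$ so that, together with these inner vertices, exactly $2\ell$ remain. We remove the most recently added vertices first and then, if necessary, vertices of $K$ outside the subfamily. What is left of $V$ is solid, which contradicts Lemma~\ref{l:solid}(i). Hence $|U|\le q$ and $|K\setminus K^0|\le2q$.

If two sets $D(p)$ met, there would be a further ear. Consequently, a vertex of $\Gamma(p)\cap D(p)$ has at most $1+|U|+|V\setminus K^0|\le 3(2\ell-|K|)\le0.03\ell$ neighbours outside $D(p)$.
\end{proof}

We shall also need to find cores in graphs in which only some vertices have large degree. For this we use the degree form of the regularity lemma~\cite{KS} and the connected matching method of \L uczak~\cite{L} (see also~\cite{FL}), in the following standard form.

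\begin{lemma}\label{l:reg}
For every $\zeta>0$ and all sufficiently large $m$, every graph $H$ on $m$ vertices has disjoint vertex sets $W_1,\dots,W_k$ of equal size $w\le\zeta m$, covering all but at most $\zeta m$ vertices, and a graph $R$ on $\{1,\dots,k\}$ with the following properties. Each vertex of $W_i$ has at most $\zeta m$ neighbours outside $\bigcup_{ii'\in E(R)}W_{i'}$. If a component of $R$ contains a matching with $b$ edges, then $H$ contains cycles of all even lengths between $\zeta m$ and $(1-\zeta)2bw$. \qed
\end{lemma}

\begin{lemma}\label{l:dense}
Let $\xi=10^{-5}$, let $H\subseteq G$ have $O(\ell)$ vertices, and let $A$ be a set of vertices of degree at least $(2-\xi)\ell$ in $H$. Suppose that no core contains $1.06\ell$ or more vertices of $A$. Then all but at most $\xi\ell$ vertices of $A$ can be covered by disjoint sets $Z\subseteq V(H)$ such that $1\le|A\cap Z|\le1.07\ell$ and each vertex of $A\cap Z$ has at least $1.99\ell$ neighbours in $Z$.
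\end{lemma}

\begin{proof}
We may assume that $A\ne\emptyset$. Apply Lemma~\ref{l:reg} with a constant $\zeta$ such that $\zeta|V(H)|\le\xi\ell/10$. For each component of $R$ let $Z$ be the union of its sets $W_i$, and keep those $Z$ which meet $A$. Only the bound $|A\cap Z|\le1.07\ell$ needs a proof, so suppose that it fails.

Since $H$ is $C_{2\ell}$-free, the Tutte--Berge formula for the component gives a partition $Z=S\cup Z_1\cup Z_2\cup\cdots$, with empty parts allowed, such that
\[
2|S|+|Z_i|+|Z_{i'}|\le(2+\xi)\ell\quad\text{for all } i\ne i',
\]
and each vertex of $A\cap Z_i$ has at least $(2-2\xi)\ell$ neighbours in $S\cup Z_i$. As $|S|<1.07\ell$, we may assume that $X=A\cap Z_1$ is not empty. Then $Y=S\cup Z_1$ has between $(2-2\xi)\ell$ and $(2+\xi)\ell$ vertices, so $|S|+|Z_i|\le3\xi\ell$ for $i\neq1$. Hence no other $Z_i$ meets $A$, and $|X|\ge1.069\ell$.

Each vertex of $X$ has at most $3\xi\ell$ non-neighbours in $Y$. So at most $180\xi\ell$ vertices of $Y$ have fewer than $1.05\ell$ neighbours in $X$. Delete them from $Y$, and then delete at most $\xi\ell+1$ further vertices to bring the size below $2\ell$. The remaining set lies in a core and has more than $1.06\ell$ vertices of $A$, a contradiction.
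\end{proof}

\section{Growth of balls in $C_{2\ell}$-free graphs}

Put $\eps=10^{-6}$ and $\gamma=\eps^4/18$. Given a vertex $x$ of $G$, let $L_r$ and $L_{\le r}$ denote the sets of vertices at distance exactly $r$ and at most $r$ from $x$. In this section we show that subsets of $L_r$ expand by a factor of order $\ell$ in two steps. We treat non-central and central vertices separately. For the former we use the following lemma of Verstra\"ete~\cite{V}, which goes back to~\cite{BS}.

\begin{lemma}\label{l:theta}
Let $F$ be a cycle with a chord, and let $V(F)$ be split into two non-empty sets. Unless $F$ is bipartite with these sets as its classes, they are joined by paths of all lengths from $1$ to $|V(F)|-1$. \qed
\end{lemma}

The next result is the main step of our argument.

\begin{lemma}\label{l:noncentral}
Let $\delta(G)\ge(2-\eps)\ell$ and $r\le\ell-4$. If no vertex of $A\subseteq L_r$ is central, then $|\Gamma^2[A]|\ge\gamma\ell|A|$.
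\end{lemma}

\begin{proof}
Put $W=\Gamma^2[A]$. Fix a breadth-first search tree $T$ rooted at $x$ and, for every vertex $v$, a set $\Gamma^+(v)$ of exactly $\lceil(2-\eps)\ell\rceil$ neighbours of $v$.

For $a\in A$ let $\cM_a$ be a maximal family of sets of the form $\Gamma^+(a)\cap\Gamma^+(a')$, $a'\ne a$, such that each of them has at least $0.9\ell$ elements and the union of any two has at least $\ell$. We claim that $|\cM_a|\le3\ell^3$. Fix a vertex $a'$ for each member, and discard the members with $a'\in\Gamma^+(a)$. As long as some pair of vertices lies in at least one but fewer than $\ell$ remaining members, discard these members too. At most $2\ell+2\ell^3$ members are lost. If three remain, then two of them intersect, and we can list $\ell$ vertices of their union so that consecutive ones lie in a common remaining member. Joining consecutive vertices through distinct vertices $a'$, and the last to the first through $a$, we get $C_{2\ell}$. This proves the claim.

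\smallskip
\emph{Step 1: a bipartite subgraph.}
Colour the vertices of $G$ independently red, yellow, blue, and green, with probabilities $\eps$, $\eps$, $1/2-3\eps$, and $1/2+\eps$. Call $a\in A$ \emph{rooted} if its parent and grandparent in $T$, as far as they exist, are red. Then all proper ancestors of $a$ which lie in $W$ are red. Call a vertex \emph{anchored} if it has a red rooted neighbour in $A$.

Call $a\in A$ \emph{typical} if in each of the sets $\Gamma^+(a)$, $\Gamma^+(v)$ for $v\in\Gamma^+(a)$, and $\Gamma^+(a)\setminus M$ for $M\in\cM_a$, the number of vertices of each colour is within $\eps\ell/4$ of its expectation. By Hoeffding's inequality, $a$ is typical with probability $1-o(1)$. Let $A^*$ be the set of yellow, rooted, typical vertices of $A$ with at most $\eps\ell$ neighbours which are not anchored.

Condition on the colours outside $L_r$. If $v$ has $b$ rooted neighbours in $A$, then the expected number of yellow ones among them, counted only when $v$ is not anchored, is $b\eps(1-\eps)^{b-1}\le1$. Summing over $v\in W$, we see that the colouring can be chosen so that
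\begin{equation}\label{eq:Astar}
|A^*|\ge \eps^3|A|/2-|W|/(\eps\ell).
\end{equation}

Let $B$ be the set of anchored blue vertices in $\bigcup_{a\in A^*}\Gamma^+(a)$. Let $H$ be the bipartite graph formed by the edges $av$ with $a\in A^*$ and $v\in B\cap\Gamma^+(a)$, and by all edges between $B$ and green vertices. Then $V(H)\subseteq W$. In $H$ every vertex of $A^*$ has degree at least $(1-8\eps)\ell$, and every vertex of $B$ has at least $(1+\eps)\ell$ green neighbours. Moreover,
\begin{equation}\label{eq:chord}
\text{no cycle of length at least $2\ell$ has a chord in $H$.}
\end{equation}
We check this as in~\cite{P,V}. Take the paths of $T$ from $x$ to the red rooted vertices, and attach each vertex of $B$ to one such vertex. We get a tree which meets $H$ exactly in $B$, and in which all vertices of $B$ are leaves of depth $r+1$. Let $F\subseteq H$ be a cycle of length at least $2\ell$ with a chord. Let $y$ be the lowest common ancestor of $V(F)\cap B$ in this tree, at height $k<\ell$ above $B$. By Lemma~\ref{l:theta}, $F$ contains a path of length $2\ell-2k$ between leaves in two different branches at $y$. The tree closes it to $C_{2\ell}$.

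\smallskip
\emph{Step 2: depth-first search.}
Run a depth-first search in $H$ which, at a vertex of $B$, moves to a yellow vertex only if there is no undiscovered green neighbour. In this step ancestors and leaves refer to the resulting forest. Every edge of $H$ joins a vertex to one of its ancestors, and by \eqref{eq:chord} each vertex is adjacent in $H$ to fewer than $\ell$ of its ancestors.

Suppose that $a\in A^*$ has a child. Consider the first moment after the discovery of $a$ at which the search stands at a vertex $v\in B$ with no undiscovered green neighbour. Up to then it has neither retreated from a vertex of $B$ nor found a new yellow vertex. In particular, $v$ was discovered after $a$. The neighbours of $v$ discovered before $v$ are its ancestors. So at least $\eps\ell$ green vertices are discovered after $a$ and before any further yellow vertex. Therefore
\begin{equation}\label{eq:leaves}
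\text{all but at most $|W|/(\eps\ell)$ vertices of $A^*$ are leaves.}
\end{equation}

For a leaf $a\in A^*$ let $P_a$ be the path of the forest from its highest neighbour in $H$ down to $a$. By \eqref{eq:chord} it has fewer than $\ell$ blue vertices, so at most $8\eps\ell$ of them lie outside $\Gamma_H(a)$.

Suppose that $P_a$ and $P_{a'}$ share an edge, where $a\neq a'$. Let $y$ be the lowest common ancestor of $a$ and $a'$. Let $u$ be the highest vertex of $P_a\cup P_{a'}$, say $u\in\Gamma_H(a)$, and let $u'$ be the lowest vertex of $\Gamma_H(a')$ strictly above $y$. Consider the cycle which goes from $a$ to $u$, down to $u'$, then to $a'$, up to $y$, and down to $a$. It has a chord at $a'$. It contains all blue vertices of $P_a\cup P_{a'}$ except those strictly between $u'$ and $y$, of which there are at most $8\eps\ell$. By \eqref{eq:chord}, $|\Gamma_H(a)\cup\Gamma_H(a')|\le(1+8\eps)\ell$, and so
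\begin{equation}\label{eq:twins}
|\Gamma_H(a)\setminus\Gamma_H(a')|\le16\eps\ell\quad\text{and}\quad|\Gamma_H(a')\setminus\Gamma_H(a)|\le16\eps\ell .
\end{equation}
Conversely, if two leaves have two common neighbours in $H$, then their paths share an edge. Thus sharing an edge is an equivalence relation on the leaves in $A^*$. Each $P_a$ has at least $\ell$ edges, so there are at most $|W|/\ell$ classes.

\smallskip
\emph{Step 3: each class expands.}
Let $X$ be a class, let $a,a'\in X$ be distinct, and put $M'=\Gamma^+(a)\cap\Gamma^+(a')$. By \eqref{eq:twins}, $|M'|\ge0.9\ell$ and $\Gamma^+(a)\setminus M'$ has at most $17\eps\ell$ blue vertices. If $M'\notin\cM_a$, then $|M\cup M'|<\ell$ for some $M\in\cM_a$. In that case $\Gamma^+(a)\setminus M$ has at least $0.99\ell$ vertices, of which at most $0.11\ell$ are blue, although $a$ is typical. Hence $M'\in\cM_a$, and typicality gives $|\Gamma^+(a)\setminus\Gamma^+(a')|\le40\eps\ell$.

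Fix $a\in X$, and let $Z$ be the set of blue or green vertices of $\Gamma^+(a)$ which have at least $2|X|/3$ neighbours in $X$. Then $(2-126\eps)\ell\le|Z|<2\ell$. Call $v\in Z$ \emph{loose} if it has at least $\ell/1000$ non-neighbours in $Z$. There are at least $\ell/1000$ loose vertices, since otherwise the rest of $Z$ would lie in a core and $a$ would be central.

By a random choice we find $S\subseteq Z$ of size $\ell$ which contains at least $\ell/3000$ loose vertices and at least $\ell/3000$ non-neighbours of each loose vertex. Let $S_2$ be the set of loose vertices of $S$, and let $S_1=S\setminus S_2$. Let $F_X\subseteq W$ be the set of blue or green vertices outside $S$ with a neighbour in $S$. Every vertex of $S$ has at least $(2-6\eps)\ell$ blue or green neighbours. So it has at least $|S_1|+\eps\ell$ neighbours in $F_X$, and at least $\ell+\eps\ell$ if it lies in $S_2$.

We now list the vertices of $S_1$ and then those of $S_2$. From the current vertex $v\in S_i$ we pass, if possible, to an unlisted vertex of $S_i$ through a common neighbour in $F_X$ which has not been used yet. Otherwise we call $v$ a \emph{break}, and continue with any unlisted vertex, taken from $S_1$ if one is left. In particular, the last vertex of each $S_i$ is a break. A break $v\in S_i$ has at least $\eps\ell$ unused neighbours in $F_X$, and none of them is adjacent to a later vertex of $S_i$. Hence there are at most $2|F_X|/(\eps\ell)$ breaks.

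Any two vertices of $S$ have at least $|X|/3$ common neighbours in $X$. If there were at most $|X|/3$ breaks, we could bridge them through distinct vertices of $X$ and obtain $C_{2\ell}$. Thus
\begin{equation}\label{eq:FX}
|F_X|\ge\eps\ell|X|/6 .
\end{equation}

\smallskip
\emph{Step 4: different classes expand to different vertices.}
Let $X\neq X'$ be classes with at least six elements each, and suppose that $F_X\cap F_{X'}\ne\emptyset$. Then some $a\in X$ and $a'\in X'$ are joined by a path $P$ of length two or four whose inner vertices are blue or green. Choose $b\in X\setminus\{a\}$ and $b'\in X'\setminus\{a'\}$. They are joined in $T$ by a path of even length at most $2r$, whose inner vertices are red or lie outside $W$.

The paths $P_a-a$ and $P_{a'}-a'$ avoid $X\cup X'$ and share at most one vertex. Delete from both of them this vertex and the inner vertices of $P$. Then $P_a-a$ falls into at most five segments, with at least $0.99\ell$ blue vertices in total. Each vertex of $X$ is adjacent to all but at most $24\eps\ell$ of these. So a segment with $k$ blue vertices joins any two vertices of $X$ by a path of length $2i$ for every $1\le i\le k-48\eps\ell$. Linking segments through at most four further vertices of $X$, we get $a$--$b$ paths of all even lengths from $2$ to $1.5\ell$. The same holds for $a'$ and $b'$. As $2r+8\le2\ell$, the four paths can be combined into $C_{2\ell}$, a contradiction.

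Now \eqref{eq:leaves}, \eqref{eq:FX}, and the bound on the number of classes give
\[
|A^*|\le\frac{|W|}{\eps\ell}+\frac{5|W|}{\ell}+\frac{6|W|}{\eps\ell}\le\frac{8|W|}{\eps\ell},
\]
and the assertion follows from \eqref{eq:Astar}.
\end{proof}

For central vertices we need the exact degree condition.

\begin{lemma}\label{l:central}
Let $\delta(G)\ge2\ell-1$ and $r\le\ell-4$. If all vertices of $A\subseteq L_r$ are central, then $|\Gamma^2[A]|\ge\gamma\ell|A|$.
\end{lemma}

\begin{proof}
Put $W=\Gamma^2[A]$. Split $A$ into non-empty sets $A_K$, indexed by cores, so that each vertex of $A_K$ has at least $1.99\ell$ neighbours in $K$. Let $T_K$ be a shortest path from $x$ to $A_K$. It has at most three vertices in $W$. Let $F_K$ be the set of vertices reached from $K$ by a path of length at most two inside $W\setminus V(T_K)$.

We claim that $|F_K|\ge\ell|A_K|/7$. Apply Lemma~\ref{l:ears} with $V=K$, and remove from $K^0$ the at most three vertices $p$ for which $\{p\}\cup D(p)$ meets $V(T_K)\cap W$. Every $p\in K^0$ has at least $q+1>|U|$ neighbours outside $K$, so $|D(p)|\ge\ell$. If $|A_K|\ge4q+6$, then at least half of the vertices $p\in A_K$ lie in $K^0$, and $D(p)\subseteq F_K$ for each of them. If $|A_K|<4q+6$, fix $a\in A_K$. It has at least $1.96\ell$ neighbours in $K^0$, and they send at least $1.96\ell(q+1)$ edges out of $K$. At most $1.01\ell q$ of these edges end in $U$, and the others end in distinct vertices of $F_K$. Hence $|F_K|\ge0.95\ell(q+1)$. The claim follows in both cases.

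It remains to show that each $w\in W$ lies in at most $64$ sets $F_K$. For each such $K$ fix a path $P_K$ which shows that $w\in F_K$. Colour $W$ black and white uniformly at random. With probability at least $2^{-6}$ the set $V(T_K)\cap W$ is black and $P_K$ is white. This cannot happen for two cores $K,K'$ at once, for then $T_K\cup T_{K'}$ and $P_K\cup P_{K'}$ would contain two disjoint paths between them of total length at most $2r+4$, contrary to Lemma~\ref{l:two}. Thus $|W|\ge\ell|A|/448$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $G$ be $C_{2\ell}$-free with $\delta(G)\ge2\ell-1$. By Lemmas~\ref{l:noncentral} and~\ref{l:central}, $|\Gamma^2[L_r]|\ge\gamma\ell|L_r|/2$ for $r\le\ell-4$. Each vertex lies in at most five of the sets $\Gamma^2[L_r]$, so $|L_{\le r+2}|\ge\gamma\ell|L_{\le r}|/10$. Hence $G$ has at least $(\gamma\ell/10)^{\lfloor\ell/2\rfloor-1}$ vertices, and we may take $c=\gamma/20$.
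\end{proof}

Lemma~\ref{l:noncentral} also shows that a small graph is almost covered by its cores.

\begin{lemma}\label{l:cover}
If $G$ has $N\le4\ell^2$ vertices and $\delta(G)\ge(2-\eps)\ell$, then at most $10N/(\gamma\ell)$ vertices lie in no core.
\end{lemma}

\begin{proof}
Let $A$ be the set of these vertices, and take $x\in A$. There is $r\le4\log_2N$ with $|A\cap L_{\le r+4}|\le2|A\cap L_{\le r}|$. Applying Lemma~\ref{l:noncentral} to each level, we get
\[
|\Gamma^2[A\cap L_{\le r}]|\ge\gamma\ell|A\cap L_{\le r+4}|/10 .
\]
Remove $L_{\le r+4}$ from $A$ and repeat until $A$ is empty. The sets on the left obtained in different rounds are disjoint, and the bound follows.
\end{proof}

\section{Proof of the main result}

Theorem~\ref{thm:deg} leaves us with graphs on fewer than $4\ell^2$ vertices. In a counterexample of this size we shall find $t+1$ large sets whose incidence graph has no short cycles. Such sets overlap so little that their union has too many vertices.

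We need two more lemmata. The first sharpens a theorem of Alon~\cite{A}. It is due to Egawa and Miyamoto~\cite{EM} and to Bollob\'as and H\"aggkvist~\cite{BH}; see also~\cite{BB}.

\begin{lemma}\label{l:EM}
Let $t$ be a positive integer. A graph with $N$ vertices and minimum degree at least $\max\{2,N/(t+1)\}$ contains a cycle of length at least $N/t$. \qed
\end{lemma}

The second explains the shape of $\cE_\ell$. By $\mu(I)$ we denote the dimension of the cycle space of a graph $I$ over $\mathbb F_2$, so that $|V(I)|\ge|E(I)|+1-\mu(I)$.

\begin{lemma}\label{l:mu}
Let $I$ be a bipartite graph of girth at least $2\ell+2$ with $t+1$ vertices in one class. If $\mu(I)$ is at least $1$, $2$, or $3$, then $t$ is at least $\ell$, $\lfloor3\ell/2\rfloor$, or $2\ell-1$, respectively.
\end{lemma}

\begin{proof}
The first case is clear. For the others, pass to a subgraph with minimum degree at least two whose cycle space has dimension exactly $\mu\in\{2,3\}$. We may assume that it is connected, as two disjoint cycles give $t\ge2\ell+1$. If it has $e$ edges, then its second class has at most $e/2$ vertices, so $t\ge e/2-\mu$.

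For $\mu=2$ each edge lies in at most two of the three non-zero elements of the cycle space. Hence $e\ge3\ell+3$ and $t\ge(3\ell-1)/2$. For $\mu=3$ the subgraph is a subdivision of a multigraph with at most six edges. So some non-zero linear functional $\varphi$ on the cycle space is not the coordinate of any edge. Each edge then lies in at most two of the four elements with $\varphi=1$. Hence $e\ge4\ell+4$ and $t\ge2\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds were given in Section~\ref{sec:lower}. Theorem~\ref{thm:deg} yields $R(C_{2\ell},K_{1,n})\le n+2\ell-1$, which settles the case $n\in\cE_\ell$. So let $n\notin\cE_\ell$, and suppose that $G$ is a $C_{2\ell}$-free graph on $N=f_t(\ell,n)+1$ vertices with $\delta(G)\ge d$, where $d=N-n$.

By Theorem~\ref{thm:deg}, $d=2\ell-1-j$ for some $j\ge1$. Since $d\ge\lfloor(n-1)/t\rfloor+1\ge n/t$, we have
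\begin{equation}\label{eq:N}
t(2\ell-1)<N\le(t+1)d,\quad\text{and hence}\quad tj<d\quad\text{and}\quad N<4\ell^2 .
\end{equation}
Put $h=(t+1)d-N\ge0$. If $j=1$, then $n=t(2\ell-2)-h$ and $t\le2\ell-3-h$. As $n\notin\cE_\ell$, for $j=1$ we get
\begin{equation}\label{eq:h}
t<\ell\ \text{ if } h=0,\qquad t<\lfloor3\ell/2\rfloor\ \text{ if } h=1,\qquad t\le d-3\ \text{ in all cases.}
\end{equation}
Since \eqref{eq:ALPZ} holds for $\ell\ge(19.1t)^9$, we may assume that $t\ge3/\eps$. Then $d\ge(2-\eps)\ell$ by \eqref{eq:N}. By Lemma~\ref{l:cover}, only $O(t)$ vertices lie in no core.

\begin{claim}\label{c:j}
We have $j=O(1)$.
\end{claim}

\begin{proof}
By \eqref{eq:N} it is enough to rule out $t\le\eta\ell$, where $\eta>0$ is a small absolute constant. In this case there are $O(t)$ cores, because any two share at most one vertex. By Lemma~\ref{l:EM}, $G$ contains a cycle $C$ of length at least $2\ell$.

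Suppose that two cores each contain two vertices of $C$. Then they are joined by two disjoint paths. Choose such paths with the least total length. Together they have at most six vertices in any core, since otherwise we could shorten them using common neighbours in that core. So their total length is $O(t)$, contrary to Lemma~\ref{l:two}.

Hence there is a core $K$ for which $Y=V(C)\setminus K$ has $O(t)\le\ell/300$ vertices. Delete from $K$ exactly $|K|+|Y|-2\ell<|Y|$ vertices which are not adjacent to $Y$ along $C$. The remaining set is solid. Once it is turned into a clique, the edges of $C$ which meet $Y$ extend to a cycle of length $2\ell$. This contradicts Lemma~\ref{l:solid}(i).
\end{proof}

A \emph{cluster} of a core $K$ is a solid set $Q$ with $|Q|\ge d+1$ and $|K\setminus Q|<j$ in which some vertex is adjacent to all the others. By Lemma~\ref{l:solid}(ii), any two vertices of a cluster are joined in it by paths of all lengths from $2$ to $d$.

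Given a core $K$, extend it as long as possible, and let $V$ be the resulting set. We use the notation $q$, $U$, $K^0$, $D(p)$ of Lemma~\ref{l:ears}. Every vertex outside $V$ has at most $q+1$ neighbours in $V$, so there are at most $q(q+1)$ edges between $U$ and $V$. Every vertex of $V$ has at least $q+1-j$ neighbours outside $V$.

\begin{claim}\label{c:cluster}
At most one core has no cluster. If such a core exists, then $j=1$ and this core has $q\ge2$.
\end{claim}

\begin{proof}
Call a vertex of $V$ \emph{internal} if all its neighbours lie in $V$. Such a vertex has more than $1.9\ell$ neighbours in $K$, so it belongs to $K$. It is adjacent to all but at most $j-1$ other vertices of $V$.

Suppose first that there are at least $\ell/10$ internal vertices. Then at most $2j$ vertices of $V$ have fewer than $\ell/30$ neighbours in $K$. So we can choose an internal vertex $v$ which is adjacent to no vertex with fewer than $10j$ neighbours in $K$. Put $Q=\Gamma[v]$, and note that $|V\setminus Q|<j$. Starting from $K\cap Q$, we can add by extensions all other vertices of $Q$ with at least $\ell/30$ neighbours in $K$. The set now has at least $2\ell-3j$ elements, and each remaining vertex of $Q$ has more than $9j$ neighbours in it. Thus $Q$ is a cluster.

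Call $K$ \emph{open} if there are fewer than $\ell/10$ internal vertices. A vertex $p\in K^0$ which is not internal and has $D(p)=\emptyset$ sends at least $\max\{1,q+1-j\}$ edges to $U$. There are at most $\max\{2q,4j^2\}\le0.02\ell$ such vertices. So for an open core at least $1.85\ell$ of the sets $D(p)$ are non-empty, and each of these has at least $1.95\ell$ elements. Hence $N\ge3.6\ell^2$, and $j=1$ by \eqref{eq:N}.

If two cores were open, their sets $D(p)$ would meet, as $N<4\ell^2$. This gives a path of length at most four between the cores. After discarding the at most five sets $\{p\}\cup D(p)$ of each core which meet this path, we would find a second such path, contrary to Lemma~\ref{l:two}. So at most one core is open.

Let $K$ be open and have no cluster. Then no vertex is internal, since otherwise $V$ would be a cluster. Suppose that $q\le1$, so that $|V|\ge d$. Every vertex outside $V$ has at most two neighbours in $V$. If some have two, then $q=1$, and by Lemma~\ref{l:solid}(i) they all have the same two. Hence $d-1$ vertices $p\in V$ can be matched to distinct neighbours $v_p\notin V$. The sets $\Gamma[v_p]\setminus V$ are disjoint, since by Lemma~\ref{l:solid}(ii) a path with both ends in $V$ and two or three inner vertices, all outside $V$, extends to $C_{2\ell}$. So $N\ge(d-1)^2$, whereas \eqref{eq:N} and \eqref{eq:h} give $N\le d(d-2)$.
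\end{proof}

Let $K_1,\dots,K_s$ be the cores which have clusters, and fix a cluster $Q_i$ for each of them. We enlarge $Q_i$ by adding vertices one at a time, as long as possible, subject to the rule that the $k$th added vertex has at least $k+1$ neighbours in the current set. Let $V_i$ be the resulting set, and put $b_i=|V_i\setminus Q_i|$.

If $Q_i$ is turned into a clique, then the current set spans a hamiltonian graph at every stage. This is the argument of Chv\'atal and Erd\H{o}s~\cite{CE}. Before the $k$th step the independence number is at most $k$. So two neighbours of the new vertex have adjacent successors on a Hamilton cycle, and the new vertex can be inserted. By Lemma~\ref{l:solid}(i) we infer that $|V_i|\le2\ell-1$, and so $b_i\le j-1$. The sets $V_i$ have the following properties.
\begin{itemize}
\item[(a)] Every vertex outside $V_i$ has at most $b_i+1\le j$ neighbours in $V_i$.
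\item[(b)] Any two vertices of $V_i$ are joined in $G[V_i]$ by paths of all lengths from $2+b_i$ to $d$.
\item[(c)] For $i\ne i'$ there are no two disjoint paths of length at most two between $V_i$ and $V_{i'}$. In particular, $|V_i\cap V_{i'}|\le1$.
\end{itemize}
Here (a) is the stopping rule, and (b) follows by induction on the number of added vertices. For (c), note that $G[V_i]$ and $G[V_{i'}]$ are $2$-connected. So two such paths would give, by Menger's theorem, two disjoint paths between $K_i$ and $K_{i'}$ of total length at most $0.03\ell$.

Let $A=V(G)\setminus(V_1\cup\dots\cup V_s)$. By \eqref{eq:N},
\begin{equation}\label{eq:A}
|A|>(t-s)(2\ell-1).
\end{equation}

\begin{claim}\label{c:few}
If $s<t$, then $s=t-1$, $j=1$, and $|\Gamma[a]\cap\Gamma[a']|\le1$ for some $a,a'\in A$.
\end{claim}

\begin{proof}
We have $s<2\ell$. Each vertex of $A$ lies in no core, in some $K_i\setminus Q_i$, or in the core without a cluster. Thus $|A|=O(\ell)$.

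First we show that every core $K$ has fewer than $1.06\ell$ vertices in $A$. We may assume that $K$ has no cluster, so $j=1$ and $q\ge2$. A vertex $p\in K^0$ with at most one neighbour in $D(p)$ sends at least $q-1$ edges to $U$, so there are at most $3q$ such vertices. Only $O(1)$ vertices $p$ have $|D(p)\cap A|>\ell$.

For every other $p\in K^0\cap A$ the set $D(p)$ meets at least two of the sets $V_i$. Indeed, take two neighbours of $p$ in $D(p)$. If neither is in $A$, they lie in different sets $V_i$ by (a). If one is in $A$, it has at least $0.9\ell$ neighbours in $D(p)\setminus A$, and (a) applies again. On the other hand, no $V_i$ meets both $D(p)$ and $D(p')$ for distinct $p,p'\in K^0\cap A$. Otherwise there would be a path of length at most six, passing through $p$ and $p'$, with both ends in $V_i$. By (b), a subpath through $p$ which meets $V_i$ only in its ends would extend to $C_{2\ell}$. Therefore $|K\cap A|\le s/2+5q+O(1)<1.06\ell$.

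Next we show that almost all edges from $A$ to $V_i$ end in a single vertex. Let $u_i\in V_i$ have the most neighbours in $A$, and let $y_i$ be the number of edges between $A$ and $V_i\setminus\{u_i\}$. For distinct $a,a'\in A$ there are at most four indices $i$ with disjoint edges $az_i$, $a'z'_i$, where $z_i,z_i'\in V_i$. Indeed, in a random black and white colouring, $z_i$ is black and $z_i'$ is white with probability $1/4$, and by (c) this cannot happen for two indices at once. By (a), each edge between $A$ and $V_i$ is disjoint from at least $y_i-j$ other such edges. Hence
\[
\sum_{i=1}^s y_i(y_i-j)\le4j^2|A|^2 ,
\]
and the Cauchy--Schwarz inequality gives $\sum_i y_i=O(\ell^{3/2})$.

Let $H=G[A\cup\{u_1,\dots,u_s\}]$, and let $A'$ be the set of vertices of $A$ with degree at least $(2-\xi)\ell$ in $H$. We have just shown that $|A\setminus A'|=O(\sqrt\ell)$. Apply Lemma~\ref{l:dense} to $H$ and $A'$. Each of the resulting sets $Z$ has at least $1.99\ell$ vertices, of which at most $1.08\ell$ lie in $A$. So it contains at least $0.9\ell$ vertices $u_i$, and there are at most two such sets. By \eqref{eq:A} there are exactly two, say $Z_1$ and $Z_2$, and $s=t-1$. Moreover, $t>1.8\ell$, so $j=1$ by \eqref{eq:N}.

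For $k=1,2$ put $A_k=A'\cap Z_k$. Then $|A_k|\ge0.92\ell$ and $|Z_k|\le2.2\ell$. So any two vertices of $A_k$ have at least $1.78\ell$ common neighbours in $Z_k$, and each has at least $0.7\ell$ neighbours in $A_k$. Thus any two vertices of $A_k$ can be joined greedily inside $Z_k$ by a path of any length from $2$ to $1.5\ell$ which avoids two given other vertices. It follows that there are no two disjoint paths of length at most two between $A_1$ and $A_2$.

If there is no such path at all, then any $a\in A_1$ and $a'\in A_2$ will do. Otherwise let $P$ be a shortest one, and choose $a\in A_1$ and $a'\in A_2$ outside $P$. They are not adjacent, and all their common neighbours lie on $P$. If $P$ has length two, then only its middle vertex can be a common neighbour. If $P$ is an edge, then its ends cannot both be common neighbours, as this would give two disjoint edges between $A_1$ and $A_2$.
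\end{proof}

We now choose a family of $t+1$ sets.
\begin{itemize}
\item If $s>t$, take $Q_1,\dots,Q_{t+1}$.
\item If $s<t$, take $Q_1,\dots,Q_{t-1}$ and the sets $\Gamma[a]$, $\Gamma[a']$ from Claim~\ref{c:few}.
\item If $s=t$, choose $a\in A$, which is possible by \eqref{eq:A}. Let $S$ be a maximal subset of $\Gamma[a]$ with at most one vertex in each $V_i$. Take $S$, the sets $V_i$ which meet $S$, and $Q_i$ for all other $i$.
\end{itemize}
In the last case $a\in S$, and (a) gives $|S|\ge d+1-\sum b_i$, where the sum is over the sets $V_i$ which meet $S$. So in all cases the sizes of the chosen sets add up to at least $(t+1)(d+1)$, and any two of them share at most one vertex.

Let $I$ be the bipartite incidence graph between the chosen sets and the vertices which they cover. Then $N\ge(t+1)d+1-\mu(I)$, that is,
\begin{equation}\label{eq:mu}
\mu(I)\ge h+1 .
\end{equation}
Consider a shortest cycle of $I$, and let it pass through $g\ge3$ sets. Sets which are not consecutive on it are disjoint. So we obtain a cycle of $G$ by crossing each of these $g$ sets along any path inside it which joins the two relevant vertices. Each of $S$, $\Gamma[a]$, and $\Gamma[a']$ can be crossed in exactly two steps, through $a$ or $a'$.

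Suppose that $j\ge2$. At least two of the $g$ sets are of the form $Q_i$ or $V_i$. By (b) we obtain all cycle lengths from $2g+k(j-1)$ to $2d$, where $k$ counts the sets $V_i$ on the cycle which meet $S$, and $k=0$ if $s>t$. If $g\le6$, the lower end is $O(1)$. If $g\ge7$, we use that distances along a shortest cycle are equal to distances in $I$. Thus $k\le3$, and $k\le2$ if $S$ lies on the cycle. Hence
\[
2g+k(j-1)\le\max\{2t+3(j-1),\ 2t+2j\}\le2\ell ,
\]
where the last inequality holds since \eqref{eq:N} gives $t\le\ell-2$ for $j=2$ and $t\le2\ell/3$ for $j\ge3$. In both cases $G$ contains $C_{2\ell}$, a contradiction.

Therefore $j=1$. At least one of the $g$ sets is a cluster. If $g\le\ell$, we cross this cluster in $2\ell-2(g-1)$ steps and every other set in two steps, and again obtain $C_{2\ell}$. So $I$ has girth at least $2\ell+2$. Now Lemma~\ref{l:mu} and \eqref{eq:mu} contradict \eqref{eq:h}, and the proof is complete.
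\end{proof}

\end{document}
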